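\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Theorem*}{Theorem}

\newcommand\defn[1]{{\bf #1}}
\newcommand\FF{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\Aff{{\mathbb A}}
\newcommand\Gm{{{\mathbb G}_m}}
\newcommand\calO{{\mathcal O}}
\newcommand\calI{{\mathcal I}}
\newcommand\calJ{{\mathcal J}}
\newcommand\calK{{\mathcal K}}
\newcommand\calQ{{\mathcal Q}}
\newcommand\calX{{\mathcal X}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frm{{\mathfrak m}}
\newcommand\frc{{\mathfrak c}}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
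\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\pagestyle{plain}

\title{Zeta functions, nilpotents, and degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $f$ be a polynomial of any degree $d$ in $\FF_q[x_1,\ldots,x_n]$.
  Starting from the hypersurface $f=0$, form all the subschemes $Y$
  reachable by taking components, unions, intersections, and non-normal
  loci. We show that the zeta function of $f$ restricts the nilpotents of
  all these schemes at once.

  Let $\sigma$ be the sum of $1-s$ over the slopes $s<1$ of the zeta
  function. We construct a $\sigma$-dimensional space of polynomials of
  degree at most $d-n$, such that the product of any two of them
  annihilates the nilradical of every $Y$. So unless the nonreduced loci
  all lie on one hypersurface of degree at most $d-n$, the number of zeros
  of $f$ over $\FF_{q^r}$ is divisible by $q^r$ for every $r$. For $d<n$
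  this is Ax's mod $q$ form of the Chevalley--Warning theorem. For $d=n$
  it contains Knutson's point-counting criterion for reducedness, and also
  covers hypersurfaces that have no Frobenius splitting.

  The leading forms of these polynomials, when they have the largest
  possible weight, do the same job for the Gr\"obner degenerations of the
  $Y$. When $d=n$ and $\sigma>0$, it follows that each $Y$ stays reduced
  under any degeneration giving $f$ the weight of $\prod_i x_i$, and that
  its number of $\FF_{q^r}$-points is unchanged mod $q^r$.
\end{abstract}

\maketitle

{\small
  \setcounter{tocdepth}{1}
  \tableofcontents
}

\section{Introduction, and statement of results}

A scheme and its reduction have the same points over every field, so one
does not expect point-counting to say anything about nilpotents. Knutson
\cite{Knutson} found a situation where it does. If $f$ has degree $n$ in
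$n$ variables, and its number of zeros in $\FF_p^n$ is prime to $p$, then
repeatedly intersecting and decomposing the components of $f=0$ produces
only reduced schemes. His proof converts the count into a Frobenius
splitting. It gives nothing when $p$ divides the count, and he observes
that it also breaks down when $\deg f>n$.

We will deal with both cases, using the counts over all finite fields
together, and using Witt vectors where he uses $p$th roots. Throughout,
$k=\FF_q$ has characteristic $p$, and $R$ is a finitely generated
$k$-algebra.

Write $W_m(R)$ for the ring of Witt vectors $c=(c_0,\ldots,c_{m-1})$, and
$[a]=(a,0,\ldots,0)$. The ring endomorphism $F$ raises each coordinate to
the $p$th power, $V$ shifts the coordinates, and $FV=VF=p$. For an ideal
$I$, the vectors with coordinates in $I$ form an ideal $W_m(I)$. Define a
\defn{Witt near-splitting} of $R$ to be a map $\varphi:W_m(R)\to R$, for
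some $m$, such that
\begin{itemize}
\item $\varphi(c+c')=\varphi(c)+\varphi(c')$
\item $\varphi(F(u)\,c)=u_0\,\varphi(c)$.
\end{itemize}
Call $\varphi(1)$ its \defn{value}. For $m=1$ these are the
near-splittings of \cite{Knutson}. Those of value $1$ are Yobuko's
\defn{quasi-$F$-splittings} \cite{Yobuko}. Call $I$ \defn{compatible} if
$\varphi(W_m(I))\subseteq I$, in which case $\varphi$ descends to $R/I$.

Let $\calK(R)$ be the smallest set of ideals that contains $0$ and is
closed under
\begin{itemize}
\item sums and intersections,
\item $I\mapsto I:J$, where $J$ is an arbitrary ideal, and
\item replacing a radical ideal $I$ by the preimage of the conductor of
  $R/I$ in its normalization.
\end{itemize}
Associated primes are colon ideals, so $\calK(R)$ is also closed under
taking prime components and radicals. (We take from \cite{KLS} the idea of
including non-normal loci.)

Say that an ideal $\frg$ \defn{controls} an ideal $I$ if
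\begin{enumerate}
\item[(a)] $\frg a\subseteq I$ whenever $a^p\in I$,
\item[(b)] $\frg^2\sqrt I\subseteq I$, and
\item[(c)] $\frg h\subseteq R/\sqrt I$ whenever $h$ lies in the total
  quotient ring of $R/\sqrt I$ and $h^p\in R/\sqrt I$.
\end{enumerate}
Away from the zero set of $\frg$, the scheme $\Spec R/I$ is then reduced
by (b), and weakly normal by (c). The following lemma adapts the familiar
arguments of \cite[section 1.2]{BK}.

\begin{Lemma}\label{lem:basic}
  Let $\varphi$ be a Witt near-splitting of $R$.
  \begin{enumerate}
  \item The three operations above preserve compatibility. In particular,
    every ideal in $\calK(R)$ is compatible.
  \item $\varphi$ extends uniquely to any localization $R[1/t]$. The
    preimage in $R$ of a compatible ideal of $R[1/t]$ is compatible.
  \item If $\frg$ is generated by elements that are values of Witt
    near-splittings of $R/I$, then $\frg$ controls $I$.
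  \end{enumerate}
\end{Lemma}

\begin{proof}
  We use the formula $[b]\,c=(bc_0,b^pc_1,b^{p^2}c_2,\ldots)$.
  \begin{enumerate}
  \item Intersections are clear. Since $W_m(I)$ surjects onto
    $W_m((I+J)/J)$, we have $W_m(I+J)=W_m(I)+W_m(J)$, which handles sums.
    If $c\in W_m(I:J)$ and $b\in J$, then $[b^p]c\in W_m(I)$, so
    $b\,\varphi(c)=\varphi([b^p]c)\in I$.

    For the conductor $\frc$ we may assume $R$ reduced. Let
    $c\in W_m(\frc)$, and let $h=a/b$ lie in the normalization, with $b$
    not a zero divisor. Then $[h^p]c\in W_m(\frc)$, and
    $b\,\varphi([h^p]c)=\varphi([a^p]c)=a\,\varphi(c)$. So
    $h\,\varphi(c)\in R$ for every such $h$, i.e.\ $\varphi(c)\in\frc$.
  \item We have $W_m(R[1/t])=W_m(R)[1/[t]]$, and the extension is
    $c/[t]^{pj}\mapsto\varphi(c)/t^j$. The claim about preimages is then
    immediate.
  \item We may assume $I=0$. Let $g=\psi(1)$ be one of the generators. If
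    $a^p=0$ then $ga=\psi([a^p])=0$, giving (a).

    For (b) it suffices, by induction, to show that $\frg^2a^p=0$ implies
    $\frg^2a=0$. For $g'\in\frg$ we have $(g'a)^p\in\frg^2a^p=0$, so
    $\frg g'a=0$ by (a).

    For (c), part (1) lets $\psi$ descend to the reduction. If $h=a/b$,
    then $b\,\psi([h^p])=\psi([a^p])=ag$, so $gh=\psi([h^p])$.
    \qedhere
  \end{enumerate}
\end{proof}

The work, then, is to produce Witt near-splittings with known values out
of point counts.

\subsection{Point-counting and nilpotents}

Let $S=k[x_1,\ldots,x_n]$, and let $f\in S$ have degree $d>0$. Write
$\calK(f)$ for $\calK(S/\langle f\rangle)$, regarded as a set of ideals of
$S$. Let $N_r(I)$ be the number of $\FF_{q^r}$-points of $\Spec S/I$, and
$N_r(f)=N_r(\langle f\rangle)$. The zeta function
$\exp\left(\sum_r N_r(f)T^r/r\right)$ is rational, by Dwork's theorem. The
\defn{slope} of a reciprocal zero or pole $\alpha$ is its $p$-adic
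valuation $\ord_q\alpha$, normalized so that $\ord_q q=1$. Put
$$ \sigma(f):=\sum_{\alpha:\ \ord_q\alpha<1}\ (1-\ord_q\alpha), $$
where zeros and poles are both counted with positive multiplicity. This is
nonzero exactly when some $N_r(f)$ is not divisible by $q^r$
(lemma \ref{lem:zeta}).

\begin{Theorem}\label{thm:main}
  Let $f\in S$ have any degree $d>0$. There is a $k$-vector space
  $\Theta_f$ of polynomials of degree at most $d-n$, with
  $$ \dim\Theta_f=\sigma(f), $$
  such that the ideal $\langle\Theta_f\rangle$ controls every
  $I\in\calK(f)$. Each $g\in\Theta_f$ is the value of a Witt
  near-splitting of $S/\langle f\rangle$.
\end{Theorem}

Let $Z_f\subseteq\Aff^n$ be the closure of the set of points at which some
$\Spec S/I$, $I\in\calK(f)$, fails to be reduced or fails to be weakly
normal. The polynomials of degree at most $d-n$ form a space of dimension
$\binom dn$, so the \defn{defect} $\delta(f):=\binom dn-\sigma(f)$ is a
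nonnegative integer. It can be read off from $d$, $n$, and the point
counts.

\begin{Corollary}\label{cor:CW}
  \leavevmode
  \begin{enumerate}
  \item If no nonzero polynomial of degree at most $d-n$ vanishes on
    $Z_f$, then $q^r$ divides $N_r(f)$ for all $r$.
  \item If $\delta(f)\leq d-n$, then $Z_f$ has at most $\delta(f)$
    geometric points. In particular, if $d\geq n$ and $\delta(f)=0$, then
    every ideal in $\calK(f)$ is radical.
  \end{enumerate}
\end{Corollary}

When $d<n$ the hypothesis of (1) always holds, and we recover the mod $q$
theorem of Ax \cite{Ax}. When $d=n$, part (1) says that {\em a single
count $N_r(f)$ not divisible by $q^r$ makes every ideal in $\calK(f)$
radical}; \cite[theorem 1]{Knutson} requires a count not divisible by $p$.
When $d>n$, it is a Chevalley--Warning theorem in which singularities make
up for the excess degree. In section \ref{sec:examples} we show that the
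modulus $q^r$ in (1) and the bound in (2) are both sharp.

\subsection{Degeneration}

For $\lambda\in\ZZ^n$, let $\wt h$ be the largest $\lambda$-weight of a
term of $h$, and $\init h$ the sum of the terms of that weight. Let
$\init I$ be the ideal spanned by $\{\init h:h\in I\}$. We add a subscript
when several weightings are in use. Write $|\lambda|=\sum_i\lambda_i$,
which is the weight of $\prod_i x_i$.

\begin{Theorem}\label{thm:degen}
  Let $f$ have any positive degree, and let $\lambda\in\ZZ^n$.
  \begin{enumerate}
  \item Every nonzero $g\in\Theta_f$ has $\wt g+|\lambda|\leq\wt f$.
  \item If equality holds, then for every $I\in\calK(f)$, the ring
    $S/\init I$ has a Witt near-splitting of value $\init g$. Hence the
    ideal
    $$ \big\langle\,\init g\ :\ g\in\Theta_f,\
       \wt g+|\lambda|=\wt f\,\big\rangle $$
    controls $\init I$.
  \end{enumerate}
\end{Theorem}

Letting $\lambda$ vary, part (1) says that the Newton polytope of
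$g\prod_i x_i$ is contained in that of $f$. So $\sigma(f)$ is at most the
number of lattice points with positive coordinates in the latter polytope,
an estimate in the spirit of \cite{AS}. When this bound is attained,
$\Theta_f$ is spanned by the corresponding monomials, and both theorems
become completely explicit.

\subsection{Degree $n$, and point-counting under degeneration}

Knutson suggested that a good Gr\"obner degeneration should preserve the
number of points mod $p$, and proved this for geometric vertex
decompositions \cite[theorem 3]{Knutson}. In degree $n$ we get the
congruence mod $q^r$, for all the schemes under discussion.

\begin{Theorem}\label{thm:degn}
  Let $0<\deg f\leq n$, and let $\lambda\in\NN^n$ satisfy
  $\wt f=|\lambda|$.
  \begin{enumerate}
  \item $N_r(f)\equiv N_r(\init f)\bmod q^r$ for all $r$.
  \end{enumerate}
  Now assume that for some $r$, these numbers are not divisible by $q^r$.
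  Let $I,J\in\calK(f)$.
  \begin{enumerate}
  \item[(2)] $S/I$ and $S/\init I$ are quasi-$F$-split, hence reduced and
    weakly normal.
  \item[(3)] $\init(I+J)=\init I+\init J$, so Gr\"obner bases of $I$ and
    $J$ together form one of $I+J$.
  \item[(4)] $N_r(I)\equiv N_r(\init I)\bmod q^r$ for all $r$.
  \end{enumerate}
\end{Theorem}

Unlike in \cite[theorem 2]{Knutson}, the monomial $\prod_i x_i$ need not
occur in $f$. The congruences come from the following statement, which
applies to arbitrary ideals. Here $\frm$ denotes the irrelevant ideal of a
positively graded ring.

\begin{Proposition}\label{prop:congruence}
  Let $I$ be a proper ideal of $S$, let all $\lambda_i>0$, and grade
  $C=S/\init I$ by $\lambda$.
  \begin{enumerate}
  \item If $H^i_\frm(C)_a=0$ for all $i$ and all $a>0$, then
    $N_r(I)\equiv N_r(\init I)\bmod q^r$ for all $r$.
  \item This vanishing holds if $C$ is quasi-$F$-split.
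  \end{enumerate}
\end{Proposition}

\subsection{The general statement, for schemes}

The space $\Theta_f$ is really a space of top forms, and it exists for any
quasiprojective scheme $U$, however singular. Let $e=\dim U$, and let
$\omega_U$ be the dualizing sheaf (the cohomology of the dualizing complex
in degree $-e$). By a \defn{compactification} $(X,\calI)$ we mean a
projective scheme $X$ containing $U$ as a dense open subscheme, together
with a coherent ideal $\calI$ whose zero set is $X\setminus U$. Put
$$ \calQ_m:=W_m(\calI)/pW_m(\calI), $$
an $\calO_X$-module under $a\cdot c=[a^p]c$.

\begin{Theorem}\label{thm:schemes}
  Let $U$ be a quasiprojective $k$-scheme of dimension $e$. There is a
  subspace $\Theta(U)\subseteq H^0(U,\omega_U)$ with the following
  properties.
  \begin{enumerate}
  \item $\dim\Theta(U)=\sum(1-s)$, summed over the Frobenius slopes $s<1$
    of the rigid cohomology $H^e_{{\rm rig},c}(U)$.
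  \item Let $\theta\in\Theta(U)$. On {\em every} compactification,
    $\theta$ extends to a map $\theta:\calI\to\omega_X$, and for some $m$
    there is an $\calO_X$-linear $\Phi:\calQ_m\to\omega_X$ with
    $\Phi([a^p])=\theta(a)$ for all local sections $a$ of $\calI$.
  \item $\Theta(U\times\Gm)=\Theta(U)\wedge dt/t$.
  \item If $U=\Spec R$, then each $h(\theta)$, for $\theta\in\Theta(U)$
    and $h\in\Hom(\omega_U,\calO_U)$, is the value of a Witt
    near-splitting of $R$. The ideal generated by these values controls
    every ideal in $\calK(R)$.
  \end{enumerate}
\end{Theorem}

If $U$ is Gorenstein, the ideal in (4) defines the common zeros of
$\Theta(U)$. If $U$ is a complete intersection in affine space, the number
in (1) is determined by the zeta function (lemma \ref{lem:zeta}).

The independence of the compactification in (2) is what gives us access to
degenerations. The total space of a Gr\"obner degeneration is a partial
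compactification of $U\times\Gm$, so the maps $\Phi$ exist on it for free.

Several earlier results are close to theorem \ref{thm:schemes}. That
bijectivity of Frobenius on coherent cohomology restricts singularities is
the theme of \cite{MS,BST}; this concerns slope $0$. Yobuko \cite{Yobuko}
showed that a smooth Calabi--Yau variety is quasi-$F$-split exactly when
it has finite height, and Nakkajima \cite{Nakkajima} studied congruences
for the point counts of log Calabi--Yau varieties. Baudin
\cite[section 4]{Baudin} showed that a normal proper variety with trivial
canonical sheaf and $H^e(W\calO)\otimes\QQ\neq0$ is quasi-$F$-split, and
even quasi-$F^\infty$-split. Sheaves like $\calQ_m$ appear in
\cite{KTTWYY}, and spaces of ``quasi-$F^e$-stable sections'' in
\cite{TWY}. Our construction of $\Phi$ by duality follows these papers,
and the link with zeta functions rests on the theorem of Berthelot, Bloch,
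and Esnault \cite{BBE}. What we add is a space of such forms, of exactly
the dimension the slopes predict and independent of the boundary, together
with its consequences for nilpotents and for degenerations.

We leave two questions open. We do not know whether $\frg^2$ can be
replaced by $\frg$ in (b) for the ideals of theorem \ref{thm:main}. Nor do
we prove that a log canonical $f\in\ZZ[x_1,\ldots,x_n]$ of degree $n$ has
$\sigma(f\bmod p)>0$ for infinitely many $p$, as the weak ordinarity
conjecture of \cite{MS} would imply.

\section{Witt vector cohomology and zeta functions}

We collect what we need from \cite{BBE}. Let $W=W(k)$ and $q=p^\nu$.

\begin{Theorem*}
  {\rm\cite[theorems 1.1, 2.4, corollaries 1.2, 1.3, 1.6,
    propositions 2.1, 2.10, section 2.9]{BBE}}
  For a compactification $(X,\calI)$ of $U$, put
  $$ H^i_c(U):=\Big(\varprojlim_m H^i\big(X,W_m(\calI)\big)\Big)
     \otimes\QQ. $$
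  \begin{enumerate}
  \item[(W1)] This does not depend on the compactification. More
    precisely, if $\pi:X'\to X$ is the identity over $U$ and
    $\calI\calO_{X'}\subseteq\calI'$, then $\pi^*$ is an isomorphism.
    There is a long exact sequence for a closed subscheme and its
    complement.
  \item[(W2)] $H^i_c(U)$ is finite-dimensional over $W[1/p]$, and is the
    slope $<1$ part of $H^i_{{\rm rig},c}(U)$. The factor of the zeta
    function of $U$ with slopes $<1$ is
    $\prod_i\det(1-TF^\nu\mid H^i_c(U))^{(-1)^{i+1}}$.
  \item[(W3)] If $U$ is smooth, affine, and of pure dimension $n$, then
    $H^i_c(U)=0$ for $i\neq n$.
  \item[(W4)] If $X$ is proper, $H^0(X,\calO_X)=k$, and $H^i(X,\calO_X)=0$
    for $i>0$, then $\#X(k)\equiv1\bmod q$.
  \end{enumerate}
\end{Theorem*}

\begin{Lemma}\label{lem:zeta}
  Let $U\subseteq\Aff^n$ be defined by $c$ equations and have dimension
  $e=n-c$. Then $H^i_c(U)=0$ for $i\neq e$. So the reciprocal zeros and
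  poles of slope $<1$ of the zeta function are exactly the eigenvalues of
  $F^\nu$ on $H^e_c(U)$. There are none iff $q^r$ divides
  $\#U(\FF_{q^r})$ for all $r$.
\end{Lemma}

\begin{proof}
  The vanishing for $i>e$ holds by dimension. We claim that if $Z$ is cut
  out by $c$ equations in a smooth affine scheme $A$ of pure dimension
  $n$, then $H^i_c(Z)=0$ for $i<n-c$. For $c=0$ this is (W3). Otherwise
  write $Z=Z'\cap\{h=0\}$, where $Z'$ is cut out by $c-1$ equations. Then
  $Z'\setminus Z$ is cut out by $c-1$ equations in $A\setminus\{h=0\}$,
  and by induction the outer terms of
  $$ H^i_c(Z')\to H^i_c(Z)\to H^{i+1}_c(Z'\setminus Z) $$
  vanish for $i<n-c$. This proves the claim, and the second statement
  follows from (W2).

  The last statement is Ax's argument \cite{Ax}. The count over
  $\FF_{q^r}$ is a signed sum of the $\alpha^r$, so it is divisible by
  $q^r$ if all slopes are at least $1$. Conversely, if all these
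  divisibilities hold, then the logarithmic derivative of the zeta
  function converges on the disc $\ord_qT>-1$. The zeta function then has
  no zero or pole in that disc.
\end{proof}

We also use two standard facts from coherent duality \cite{RD}. If $X$ is
projective of dimension $e$, then
\begin{equation}\label{eq:duality}
  \Hom(\mathcal F,\omega_X)=H^e(X,\mathcal F)^*
\end{equation}
for every coherent $\mathcal F$. In particular $\omega_X$ has no nonzero
subsheaf with support of dimension less than $e$, so for a
compactification of $U$ we may regard
$H^e(X,\calI)^*=\Hom(\calI,\omega_X)$ as a subspace of $H^0(U,\omega_U)$.

Second, for $\pi$ as in (W1), the transpose of
$\pi^*:H^e(X,\calI)\to H^e(X',\calI')$ is given by the trace
$\pi_*\omega_{X'}\to\omega_X$, which is the identity over $U$. So this
transpose is an inclusion of one subspace of $H^0(U,\omega_U)$ in another.

\section{Proof of theorem \ref{thm:schemes}}

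Fix a compactification $(X,\calI)$ of $U$, and put
$$ M_m:=H^e\big(X,W_m(\calI)\big),\qquad M:=\varprojlim_m M_m,\qquad
   L:=M/\text{(torsion)}. $$
These are $W$-modules with operators $F$ and $V$, and
$L\otimes\QQ=H^e_c(U)$.

\begin{Lemma}\label{lem:lattice}
  \leavevmode
  \begin{enumerate}
  \item $M/V^mM=M_m$. In particular $M/VM=H^e(X,\calI)$.
  \item $L$ is a finitely generated free $W$-module, and
    $V^mL\subseteq pL$ for large $m$.
  \item $\dim_kL/VL=\sum(1-s)$, summed over the slopes of $H^e_c(U)$.
  \item The map $L/VL\to L/pL$ induced by $F$ is injective.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  \begin{enumerate}
  \item The sequences
    $$ 0\to W_j(\calI)\xrightarrow{\ V^m\ }W_{j+m}(\calI)
       \to W_m(\calI)\to0 $$
    show that each $M_m$ is a finite group. As $H^e$ is right exact, they
    give exact sequences $M_j\to M_{j+m}\to M_m\to0$. Inverse limits of
    finite groups are exact, so we may let $j\to\infty$.
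  \item By (W2) there is a finitely generated submodule $M'\subseteq M$
    with $M/M'$ torsion. The group $M$ is profinite, and $M'$ is compact,
    hence closed. So $M/M'$ is a compact group that is the union of its
    closed subgroups $\ker p^j$. By Baire's theorem one of these is open,
    hence of finite index, and therefore some power of $p$ kills $M/M'$.
    It follows that $L$ is finitely generated, and being torsion-free it
    is free.

    The operator $V^\nu=qF^{-\nu}$ on $L$ is $W$-linear. Its eigenvalues
    have $\ord_q$ equal to the numbers $1-s$, which are positive, so it is
    nilpotent mod $p$.
  \item Since $V$ is injective on $L$, the length of $L/V^\nu L$ is
    $\nu\dim_kL/VL$. This length is also
    $\ord_p\det V^\nu=\nu\sum(1-s)$.
  \item If $Fx=py=FVy$, then $x=Vy$, since $VF=p$ is injective on $L$.
    \qedhere
  \end{enumerate}
\end{proof}

Since $L/VL$ is a quotient of $M/VM=H^e(X,\calI)$, we can define
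$$ \Theta(U):=(L/VL)^*\ \subseteq\ \Hom(\calI,\omega_X)\ \subseteq\
   H^0(U,\omega_U). $$

\begin{Lemma}\label{lem:indep}
  The subspace $\Theta(U)$ does not depend on $(X,\calI)$.
\end{Lemma}

\begin{proof}
  Given two compactifications $(X_1,\calI_1)$ and $(X_2,\calI_2)$, let
  $X'$ be the scheme-theoretic closure of the diagonal copy of $U$ in
  $X_1\times X_2$, and let
  $\calI'=\calI_1\calO_{X'}+\calI_2\calO_{X'}$. This reduces us to
  comparing two compactifications related by a map $\pi:X'\to X$ as in
  (W1).

  By (W1), $\pi^*$ embeds $L$ in the corresponding lattice $L'$. The
  transpose of $\pi^*:H^e(X,\calI)\to H^e(X',\calI')$ is injective, so
  this map is surjective. Hence $L'=L+VL'$. Iterating,
  $L'=L+V^mL'\subseteq L+pL'$ for large $m$, and $L'=L$ by Nakayama's
  lemma. So the transpose of $\pi^*$ carries $(L'/VL')^*$ onto $(L/VL)^*$.
  As it is the identity on forms on $U$, the two subspaces agree.
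\end{proof}

\begin{proof}[Proof of theorem \ref{thm:schemes}, parts (1) and (2)]
  Part (1) is lemma \ref{lem:lattice} part (3), with (W2).

  For (2), lemma \ref{lem:indep} lets us compute $\Theta(U)$ on the given
  compactification. So $\theta$ is a map $\calI\to\omega_X$, and
  corresponds to a linear functional on $L/VL$, which we also call
  $\theta$.

  For any Witt vector $u$, the difference $F(u)-[u_0^p]$ is $p$ times a
  Witt vector, which can be taken in $W_m(\calI)$ if $u$ is. This has two
  consequences. First, $a\cdot c=[a^p]c$ does make $\calQ_m$ an
  $\calO_X$-module. It is coherent, being a quotient of the coherent
  $W_m(\calO_X)$-module $F_*W_m(\calI)$. Second, the map
  $$ \iota:\calI\to\calQ_m,\qquad a\mapsto[a^p] $$
  is $\calO_X$-linear, and its composite with $W_m(\calI)\to\calI$ is
  induced by $F$.

  Choose $m$ with $V^mL\subseteq pL$. By right exactness,
  $H^e(X,\calQ_m)=M/(V^mM+pM)$. We get a commutative square
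  $$
  \begin{array}{ccc}
    H^e(X,\calI)&\xrightarrow{\ \iota\ }&H^e(X,\calQ_m)\\[2pt]
    \downarrow&&\downarrow\\[2pt]
    L/VL&\xrightarrow{\ F\ }&L/pL
  \end{array}
  $$
  of $k$-linear maps, provided we let $k$ act on $L/pL$ through Frobenius.
  The bottom map is injective by lemma \ref{lem:lattice} part (4), so
  there is a linear functional $\ell$ on $L/pL$ with $\ell\circ F=\theta$.
  Pull $\ell$ back to $H^e(X,\calQ_m)$. By \eqref{eq:duality} it
  corresponds to a map $\Phi:\calQ_m\to\omega_X$, and the square says that
  $\Phi\circ\iota=\theta$.
\end{proof}

\begin{proof}[Proof of part (3)]
  On $X\times\PP^1$ consider the ideals
  $$ \calJ=\calI\boxtimes\calO(-0-\infty)\ \subseteq\
     \calJ'=\calI\boxtimes\calO(-\infty). $$
  The pair $(X\times\PP^1,\calJ)$ compactifies $U\times\Gm$. Restriction
  to $X\times\{0\}$ gives exact sequences
  $$ 0\to W_m(\calJ)\to W_m(\calJ')\to W_m(\calI)\to0. $$
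  The sheaf $\calJ'$ has no cohomology, by the K\"unneth formula.
  Filtering by powers of $V$, neither does $W_m(\calJ')$. So the
  connecting maps
  $$ H^e\big(X,W_m(\calI)\big)\to
     H^{e+1}\big(X\times\PP^1,W_m(\calJ)\big) $$
  are isomorphisms, commuting with $V$ and with the transition maps. They
  therefore identify the modules $L/VL$ for $U$ and for $U\times\Gm$.

  For $m=1$ the connecting map is the external product with a generator of
  the line $H^1(\PP^1,\calO(-0-\infty))$. The dual of that line is spanned
  by $dt/t$, and the claim follows.
\end{proof}

\begin{proof}[Proof of part (4)]
  On $U$ we have $\calI=\calO_U$. So $h\circ\Phi$ gives an additive map
  $\varphi:W_m(R)\to R$, which kills $pW_m(R)$ and satisfies
  $\varphi([a^p]c)=a\,\varphi(c)$. As $F(u)\equiv[u_0^p]\bmod p$, this is
  a Witt near-splitting. Its value is $h(\theta)$. By lemma
  \ref{lem:basic} part (1) it descends to $R/I$ for every $I\in\calK(R)$,
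  and part (3) of that lemma finishes the proof.
\end{proof}

\section{Proofs of theorem \ref{thm:main}, corollary \ref{cor:CW}, and
  theorem \ref{thm:degen}}

Let $R=S/\langle f\rangle$ and $U=\Spec R$. The sheaf $\omega_U$ is free,
generated by the residue $\eta_f$ of $dx_1\wedge\cdots\wedge dx_n/f$.
Write $S_{\leq j}$ for the polynomials of degree at most $j$.

\begin{proof}[Proof of theorem \ref{thm:main}]
  Let $X\subseteq\PP^n$ be defined by the homogenization of $f$, and let
  $\calI\cong\calO_X(-1)$ be the ideal of the hyperplane at infinity. By
  adjunction,
  $$ \Hom(\calI,\omega_X)=H^0\big(X,\calO_X(d-n)\big). $$
  The kernel of $\calO_{\PP^n}(d-n)\to\calO_X(d-n)$ is
  $\calO_{\PP^n}(-n)$, which has no cohomology. So as a space of forms on
  $U$, this is $S_{\leq d-n}\cdot\eta_f$, a copy of $S_{\leq d-n}$. Define
  $\Theta_f\subseteq S_{\leq d-n}$ by
  $$ \Theta(U)=\Theta_f\cdot\eta_f. $$
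  Its dimension is $\sigma(f)$, by theorem \ref{thm:schemes} part (1) and
  lemma \ref{lem:zeta}. The remaining claims are part (4) of that theorem,
  for the map $h$ taking $\eta_f\mapsto1$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:CW}]
  By theorem \ref{thm:main}, every element of $\Theta_f$ vanishes on
  $Z_f$. In (1) this forces $\sigma(f)=0$, and lemma \ref{lem:zeta} gives
  the divisibility.

  In (2), suppose $Z_f$ has $\delta(f)+1$ distinct geometric points. Since
  $\delta(f)\leq d-n$, they impose independent conditions on polynomials
  of degree at most $d-n$, as one sees using products of linear forms.
  Then $\Theta_f$ has codimension at least $\delta(f)+1$ in
  $S_{\leq d-n}$, contradiction.
\end{proof}

For $h\in S$ put
$$ \tilde h:=t^{\wt h}\,h(t^{-\lambda_1}x_1,\ldots,t^{-\lambda_n}x_n)
   \ \in\ S[t], $$
so that $\tilde h|_{t=0}=\init h$. Let $\tilde I\subseteq S[t]$ be
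generated by $\{\tilde h:h\in I\}$. Then $\tilde I$ is $t$-saturated, and
$S[t]/(\tilde I+\langle t\rangle)=S/\init I$.

\begin{proof}[Proof of theorem \ref{thm:degen}]
  Let $A=S[t]/\langle\tilde f\rangle$. The coordinates
  $y_i=t^{-\lambda_i}x_i$ identify $A[1/t]$ with $R[t^{\pm1}]$, the
  coordinate ring of $U\times\Gm$. The dualizing module of $A$ is
  generated by the residue $\eta$ of
  $dx_1\wedge\cdots\wedge dx_n\wedge dt/\tilde f$. Since
  $\tilde f=t^{\wt f}f(y)$, we have
  $\eta=\pm\,t^{|\lambda|-\wt f}\,\eta_f\wedge dt$, and we fix the sign of
  $\eta$ to make this $+$. For nonzero $g\in\Theta_f$, theorem
  \ref{thm:schemes} part (3) says that $\Theta(U\times\Gm)$ contains
  $$ \theta:=g(y)\,\eta_f\wedge\frac{dt}t=G\,\frac\eta t,\qquad
     \text{where}\quad G:=t^{\wt f-|\lambda|-\wt g}\ \tilde g. $$

  Let $\calX\subseteq\PP^n\times\Aff^1$ be the hypersurface obtained by
  homogenizing $\tilde f$ to degree $d$ with a new variable $x_0$. Neither
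  $x_0$ nor $t$ divides its equation, so they cut out Cartier divisors,
  whose complement is $U\times\Gm$. We compactify $U\times\Gm$ by the
  closure of $\calX$ in $\PP^n\times\PP^1$, taking for $\calI$ the ideal
  of the sum of the divisors $x_0=0$, $t=0$, and $t=\infty$.

  (1) By theorem \ref{thm:schemes} part (2), $\theta$ extends to a map
  $\calI\to\omega_\calX$ on $\calX$. The calculation in the proof of
  theorem \ref{thm:main}, done over $k[t]$, shows that the space of such
  maps is $S_{\leq d-n}[t]\cdot\eta/t$. So $G$ agrees, modulo
  $\tilde f\,S[t^{\pm1}]$, with an element of $S_{\leq d-n}[t]$. Both have
  degree less than $d$ in the $x_i$, so they are equal. As $t$ does not
  divide $\tilde g$, the exponent $\wt f-|\lambda|-\wt g$ is nonnegative.

  (2) Now $G=\tilde g$. On the chart $\Spec A$ of $\calX$ the ideal
  $\calI$ is $tA$, and $\theta(t)=\tilde g\,\eta$. Take $\Phi$ from
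  theorem \ref{thm:schemes} part (2), and define $\psi:W_m(A)\to A$ by
  $$ \psi(c)\,\eta=\Phi\big([t^p]\,c\big). $$
  This is a Witt near-splitting of $A$, of value $\tilde g$. If
  $c\in W_m(tA)$, then $\Phi(c)$ is itself defined, and
  $\psi(c)\,\eta=t\,\Phi(c)$. So $tA$ is compatible.

  Let $I\in\calK(f)$. The operations defining $\calK$ commute with the
  extension $R\to R[t^{\pm1}]$, so $IR[t^{\pm1}]$ lies in $\calK(A[1/t])$.
  Its preimage in $A$ is $\tilde IA$. By lemma \ref{lem:basic} parts (1)
  and (2), $\tilde IA$ is compatible with $\psi$, and then so is
  $\tilde IA+tA$. Hence $\psi$ descends to $S/\init I$, where its value is
  $\init g$. The last claim is lemma \ref{lem:basic} part (3).
\end{proof}

\section{Proofs of proposition \ref{prop:congruence} and theorem
  \ref{thm:degn}}

\begin{proof}[Proof of proposition \ref{prop:congruence}]
  (1) The hypothesis is preserved by extending $k$, so we may take $r=1$.
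  Let $B=S[t]/\tilde I$, graded by $\deg x_i=\lambda_i$ and $\deg t=1$.
  Then $t$ is not a zero divisor and $B/tB=C$. The exact sequence
  $$ H^{i-1}_\frm(C)_a\to H^i_\frm(B)_{a-1}\xrightarrow{\ t\ }
     H^i_\frm(B)_a $$
  shows that the second map is injective for $a\geq1$. Local cohomology
  vanishes in large degrees, so $H^i_\frm(B)_0=0$ for all $i$. This says
  that the structure sheaf of $\Proj B$ has $H^0=k$ and no higher
  cohomology. By (W4), the number of $k$-points of $\Proj B$ is
  $1\bmod q$.

  Let $P$ be the number of $k$-points of $\Proj C$. The open set $t\neq0$
  of $\Proj B$ is $\Spec S/I$, so $N_1(I)\equiv1-P\bmod q$.

  On the other hand, the reduced fiber of
  $\Spec C\setminus\{0\}\to\Proj C$ over a $k$-point is a single
  $\Gm$-orbit. It is a torsor under the quotient of $\Gm$ by a finite
  subgroup scheme, and that quotient is again $\Gm$. By Hilbert's theorem
  90 the fiber has $q-1$ rational points. So
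  $N_1(\init I)=1+(q-1)P\equiv1-P\bmod q$ as well.

  (2) This is a Witt vector version of an argument of Hochster and Roberts
  \cite{HR}. Let $\varphi:W_m(C)\to C$ have value $1$; we do not assume it
  homogeneous. Let $K$ be the \v Cech complex on $x_1,\ldots,x_n$ that
  computes $H^*_\frm(C)$, and let $W_mK$ be the complex obtained by
  applying $W_m$ to each localization of $C$ appearing in it. By lemma
  \ref{lem:basic} part (2), $\varphi$ gives a chain map $W_mK\to K$. The
  composite $\varphi\circ F$ is the projection $c\mapsto c_0$.

  For an integer $b$, let $K(b)\subseteq W_mK$ consist of the vectors
  whose $j$th coordinate is homogeneous of degree $p^jb$ for every $j$.
  This is a subcomplex, since the Witt addition polynomials are weighted
  homogeneous. It is filtered by powers of $V$, with quotients the graded
  pieces $K_b,K_{pb},\ldots,K_{p^{m-1}b}$ of $K$.

  Suppose the claim fails, and let $a>0$ be largest such that $K_a$ has
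  cohomology. Then $K(pa)$ is acyclic, and the projection $K(a)\to K_a$ is
  a quasi-isomorphism. But the composite $K(a)\to K_a\to K$ factors as
  $$ K(a)\xrightarrow{\ F\ }K(pa)\xrightarrow{\ \varphi\ }K. $$
  So the direct summand $K_a$ of $K$ has no cohomology, contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:degn}]
  Some $\lambda_i$ may be zero, so we pass through a positive weighting.
  Let $\mathbf 1=(1,\ldots,1)$ and $\mu=D\lambda+\mathbf 1$. For a given
  ideal $I$ and all large $D$,
  \begin{equation}\label{eq:refine}
    \init_\mu I=\init_{\mathbf 1}(\init_\lambda I).
  \end{equation}
  (Use a Gr\"obner basis for a term order that compares $\lambda$-weight
  first and degree second; see \cite[chapter 1]{Sturmfels}.) Also
  $\wt_\mu f\leq D|\lambda|+n=|\mu|$.

  (1) Let $h=\init_\mu f$, a nonconstant polynomial. The only local
  cohomology of $S/\langle h\rangle$ is $H^{n-1}_\frm$. In the
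  $\mu$-grading it lies in degrees at most $\wt_\mu h-|\mu|\leq0$, and in
  the standard grading it lies in degrees at most $\deg h-n\leq0$. So by
  \eqref{eq:refine} and proposition \ref{prop:congruence} part (1), both
  $N_r(f)$ and $N_r(\init_\lambda f)$ are congruent to $N_r(h)$ mod $q^r$.

  (2) By lemma \ref{lem:zeta}, $\sigma(f)>0$. So $\Theta_f$ is a nonzero
  space of polynomials of degree at most $0$, and $1\in\Theta_f$. By
  theorem \ref{thm:main} and lemma \ref{lem:basic} part (1), $S/I$ is
  quasi-$F$-split. By theorem \ref{thm:degen} part (2) with $g=1$, so is
  $S/\init_\lambda I$. Now apply lemma \ref{lem:basic} part (3).

  (3) By part (2), the initial ideals of $I$, $J$, and $I\cap J$ are
  radical. According to \cite[corollary 2]{Knutson}, this implies
  $\init(I+J)=\init I+\init J$.

  (4) We may assume $I\neq S$. As $1\in\Theta_f$, theorem \ref{thm:degen}
  part (1) gives $\wt_\mu f\geq|\mu|$, so equality holds. By part (2) of
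  that theorem, $S/\init_\mu I$ is quasi-$F$-split. In view of
  \eqref{eq:refine}, proposition \ref{prop:congruence} applies both to $I$
  with the weighting $\mu$, and to $\init_\lambda I$ with the weighting
  $\mathbf 1$. Hence
  \[ N_r(I)\equiv N_r(\init_\mu I)\equiv N_r(\init_\lambda I)
     \quad\bmod q^r. \qedhere \]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Hypersurfaces with no Frobenius splitting}

Let $c(x_1,x_2,x_3)$ define a smooth plane cubic, with
$q^r+1-\alpha^r-\beta^r$ points over $\FF_{q^r}$, and let
$$ f_0=c(x_1,x_2,x_3)\ x_4\cdots x_n. $$
Counting the points where $f_0\neq0$, we find
$$ N_r(f_0)\equiv(-1)^{n-3}(\alpha^r+\beta^r)\quad\bmod q^r. $$
Since $\alpha\beta=q$, one of $\alpha,\beta$ has slope at most $1/2$, so
these counts are not all divisible by $q^r$. Theorem \ref{thm:degn}
therefore applies to {\em every} $f$ of degree $n$ having leading form
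$f_0$ for some $\lambda\in\NN^n$ with $\lambda_1=\lambda_2=\lambda_3$,
whatever its other terms and whatever the characteristic.

If the cubic is supersingular, then by theorem \ref{thm:degn} part (1) all
the counts $N_r(f)$ are divisible by $p$. So \cite[theorem 1]{Knutson}
applies to none of these $f$. Indeed $S/\langle f_0\rangle$ then has no
Frobenius splitting at all, since one would descend to its component
$S/\langle c\rangle$, a cylinder over the cone on a supersingular curve.

\subsection{Slope $1$ is too late}

Let $n=3$ and $f=x_1x_2(x_1+x_2)$. The ideal
$$ \langle x_1\rangle+\langle x_2(x_1+x_2)\rangle
   =\langle x_1,x_2^2\rangle $$
lies in $\calK(f)$ and is not radical. Corollary \ref{cor:CW} part (1)
predicts that $q^r$ divides $N_r(f)$, and in fact
$N_r(f)=3q^{2r}-2q^r$. The smallest slope is exactly $1$. So the modulus
$q^r$ cannot be raised to $q^{(1+\varepsilon)r}$ for any $\varepsilon>0$.

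\subsection{Line arrangements}

Let $n=2$, and let $f$ define $d\geq2$ distinct $k$-rational lines, no two
of them parallel. Write $m_P$ for the number of lines through an
intersection point $P$. Then
$$ N_r(f)=dq^r-\sum_P(m_P-1),\qquad\text{so}\qquad
   \sigma(f)=\sum_P(m_P-1). $$
Every two lines meet, so $\binom d2=\sum_P\binom{m_P}2$, and
$$ \delta(f)=\sum_P\binom{m_P-1}2. $$
Intersecting one line through $P$ with the union of the other lines gives
a scheme of length $m_P-1$ at $P$, so $Z_f$ contains every $P$ with
$m_P\geq3$. If there are only double and triple points, then $\delta(f)$
is the number of triple points. When that number is at most $d-2$, the
bound in corollary \ref{cor:CW} part (2) is attained.

\begin{thebibliography}{KTTWYY}

\bibitem[AS87]{AS} A. Adolphson, S. Sperber,
  $p$-adic estimates for exponential sums and the theorem of
  Chevalley--Warning, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

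\bibitem[Ax64]{Ax} J. Ax,
  Zeroes of polynomials over finite fields, Amer. J. Math. 86 (1964).

\bibitem[Ba26]{Baudin} J. Baudin,
  On the global and local geometry of quasi-$F$-split varieties with
  trivial canonical bundle, arXiv:2607.20272.

\bibitem[BBE07]{BBE} P. Berthelot, S. Bloch, H. Esnault,
  On Witt vector cohomology for singular varieties,
  Compositio Math. 143 (2007). arXiv:math/0510349.

\bibitem[BST17]{BST} B. Bhatt, K. Schwede, S. Takagi,
  The weak ordinarity conjecture and $F$-singularities,
  Adv. Stud. Pure Math. 74 (2017).

\bibitem[BK05]{BK} M. Brion, S. Kumar,
  Frobenius splitting methods in geometry and representation theory,
  Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem[Ha66]{RD} R. Hartshorne,
  Residues and duality, Lecture Notes in Mathematics 20, Springer, 1966.

\bibitem[HR76]{HR} M. Hochster, J. L. Roberts,
  The purity of the Frobenius and local cohomology,
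  Adv. Math. 21 (1976).

\bibitem[KTTWYY]{KTTWYY} T. Kawakami, T. Takamatsu, H. Tanaka,
  J. Witaszek, F. Yobuko, S. Yoshikawa,
  Quasi-$F$-splittings in birational geometry, arXiv:2208.08016.

\bibitem[Kn09]{Knutson} A. Knutson,
  Frobenius splitting, point-counting, and degeneration, arXiv:0911.4941.

\bibitem[KLS14]{KLS} A. Knutson, T. Lam, D. Speyer,
  Projections of Richardson varieties, J. Reine Angew. Math. 687 (2014).

\bibitem[MS11]{MS} M. Musta\c t\u a, V. Srinivas,
  Ordinary varieties and the comparison between multiplier ideals and test
  ideals, Nagoya Math. J. 204 (2011).

\bibitem[Na19]{Nakkajima} Y. Nakkajima,
  Congruences of the cardinalities of rational points of log Fano
  varieties and log Calabi--Yau varieties over the log points of finite
  fields, arXiv:1902.00189.

\bibitem[St96]{Sturmfels} B. Sturmfels,
  Gr\"obner bases and convex polytopes,
  University Lecture Series 8, Amer. Math. Soc., 1996.

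\bibitem[TWY24]{TWY} H. Tanaka, J. Witaszek, F. Yobuko,
  Quasi-$F^e$-splittings and quasi-$F$-regularity, arXiv:2404.06788.

\bibitem[Yo19]{Yobuko} F. Yobuko,
  Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in
  characteristic $p$, Math. Z. 292 (2019).

\end{thebibliography}

\end{document}
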